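\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{{\rm T}_3(k)}
\newcommand{\lcm}{\mathop{\rm lcm}\nolimits}
\newcommand{\mdeg}{\mathop{\rm mdeg}\nolimits}
\newcommand{\w}{{\bf w}}
\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\kx}{k[{\bf x}]}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\nd}{\noindent}

\begin{document}

\title{A degree estimate for tame automorphisms\\
and Kara\'s's conjecture on multidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

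\begin{abstract}
We strengthen the Shestakov--Umirbaev inequality for two components of a tame
automorphism in three variables. The new estimate is attained for infinitely
many degrees. It improves Kuroda's theorem on total and weighted multidegrees,
proves Kara\'s's conjecture on multidegrees whose least entry is prime, and
shows that no tame automorphism admits a reduction of type II or III.
\end{abstract}

\section{Introduction}

Let $\kx=k[x_1,x_2,x_3]$ be the polynomial ring over a field $k$ of
characteristic zero. We identify an automorphism of $\kx$ with the triple
$F=(f_1,f_2,f_3)$ of images of the variables. It is {\it tame} if it is a
product of affine automorphisms and automorphisms which add to one variable a
polynomial in the other two. The tame automorphisms form a group $\T$. The
{\it multidegree} of $F$ is $\mdeg F=(\deg f_1,\deg f_2,\deg f_3)$.
We write $\N$ for the set of positive integers, and $\sg{d,e}$ for the set of
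combinations of $d$ and $e$ with nonnegative integer coefficients.

\begin{proposition}[Kara\'s {\cite[Proposition 2.2]{345}}]\label{prop:K}
Let $d_1\leq d_2\leq d_3$ be positive integers. If $d_1\mid d_2$ or
$d_3\in\sg{d_1,d_2}$, then $(d_1,d_2,d_3)\in\mdeg\T$.
\end{proposition}

It remains to study the triples which satisfy
\[
d_2\notin\N d_1\quad\text{and}\quad d_3\notin\sg{d_1,d_2}.\tag{c}
\]

\begin{problem}\label{prob}
Which triples satisfying {\rm (c)} belong to $\mdeg\T$?
\end{problem}

Using the theory of Shestakov and Umirbaev \cite{SU}, many such triples were
excluded by Kara\'s \cite{345,3dd,thesis}, Sun--Chen \cite{SC}, Li--Du
\cite{LD} and others. Kuroda \cite{Ku} unified this work. His theorem says, in
particular, that a tame multidegree satisfying (c) has either
$d_3\geq\lcm(d_1,d_2)-d_1-d_2+3$, or $d_2\geq d_3-d_1+3$ together with one of
the relations $2d_3=3d_2$ and $2d_3=sd_1$, where $s\geq3$ is odd. As far as we
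know, this is the best general result so far.

Kara\'s conjectured that no triple satisfying (c) is a tame multidegree when
$d_1$ is prime (see \cite{3dd,thesis,SC}). The results above leave this open
when $2d_3=3d_2$, the first undecided triple being $(7,8,12)$. This case is
tied to the question, raised in \cite{SU}, whether reductions of types II and
III exist (see \cite{SC,typeI,Lamy}). Kuroda \cite{tame3} showed that those of
type IV do not occur for tame automorphisms.

For the total degree, our main result is the following.

\begin{theorem}\label{thm:total}
Let $d_1\leq d_2\leq d_3$ satisfy {\rm (c)}. If $(d_1,d_2,d_3)\in\mdeg\T$,
then one of the following holds.

\nd{\rm (i)} $\gcd(d_1,d_2)\nmid d_3$, and
\[
d_3\geq\lcm(d_1,d_2)-d_1-d_2+\min\{d_1/2,\,d_2-d_1\}+2.
\]
\nd{\rm (ii)} $2d_3=sd_1$ for an odd number $s\geq3$, and
$d_2\geq d_3-d_1/2+2$.
\end{theorem}

The alternative $2d_3=3d_2$ has disappeared, and the constant $3$ is replaced
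by terms which grow with the degrees. The condition $\gcd(d_1,d_2)\nmid d_3$,
which \cite{Ku} obtains when $\gcd(d_1,d_2)\leq3$, now holds without
restriction. Kara\'s's conjecture follows at once. The bound in (ii) is exact
when $s=3$ and $d_1/2$ is odd. We do not solve Problem~\ref{prob} completely;
what remains is described at the end of the paper.

The theorem comes from a lower bound for the degrees of the elements of
$k[f_1,f_2]$ (Theorem~\ref{thm:est}). Earlier approaches sought a lower bound
for $\deg df_1\wedge df_2$ (see \cite{thesis,SC,Ku,HK}).
Example~\ref{ex} shows that this degree can be too small for our purpose.
Instead, we follow the successive reductions of a hypothetical counterexample
until we reach a triple which cannot be reduced.

Section~\ref{sect:main} states the weighted results.
Section~\ref{sect:SU} recalls the generalized Shestakov--Umirbaev theory and
deduces the multidegree theorem from the degree estimate.
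Sections~\ref{sect:stuck} and~\ref{sect:proof} prove the estimate.
Section~\ref{sect:appl} contains applications and examples.

\section{Main results}\label{sect:main}

Let $\Gamma$ be a totally ordered abelian group, regarded as a subgroup of
$\Q\otimes\Gamma$, and let $\w=(w_1,w_2,w_3)$ consist of positive elements of
$\Gamma$. Put
\[
|\w|=w_1+w_2+w_3,\qquad w_-=\min_iw_i,\qquad w_+=\max_iw_i.
\]
We denote by $|u|$ the $\w$-degree of $u\in\kx$, and by $\bar u$ its leading
form. Differential forms are graded by giving $dx_i$ the degree $w_i$, and we
set $\omega(a,b)=|da\wedge db|$. Thus $\omega(a,b)\leq|a|+|b|$. For an
automorphism $F$, we put $|F|=|f_1|+|f_2|+|f_3|$ and
$\mdeg_{\w}F=(|f_1|,|f_2|,|f_3|)$. One has $|F|\geq|\w|$, with equality only
if the $|f_i|$ are the $w_i$ in some order \cite[Lemma 2.1]{Ku}.

We say that $d$ {\it divides} $e$ if $e\in\N d$. Positive elements with a
common multiple are {\it commensurable}; their $\gcd$ and $\lcm$ are defined
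in the obvious way. We write $L(a,b)=\lcm(|a|,|b|)$. We shall use Sylvester's
theorem that every element of $\Z d+\Z e$ greater than $\lcm(d,e)-d-e$ lies in
$\sg{d,e}$.

A pair $(a,b)$ of algebraically independent polynomials is {\it reduced} if
neither of $|a|$ and $|b|$ divides the other. If these degrees are also
commensurable, then $L(a,b)\geq2\max\{|a|,|b|\}$. A nonzero element
$\phi=\sum c_{ij}a^ib^j$ of $k[a,b]$ {\it cancels} if
$|\phi|<\max\{|a^ib^j|:c_{ij}\neq0\}$. This happens whenever
$\bar\phi\notin k[\bar a,\bar b]$. If $\phi$ cancels, then a power of $\bar a$
is proportional to a power of $\bar b$, and the Shestakov--Umirbaev inequality
\cite[Lemma 3.2 (i)]{tame3} reads
\begin{equation}\label{eq:SU}
|\phi|\geq L(a,b)-|a|-|b|+\omega(a,b).
\end{equation}
For $0<d<e$, put
\[
\mu(d,e)=\min\{d/2,\,e-d\}+2w_-.
\]

\begin{theorem}\label{thm:est}
Let $(f,g,z)\in\T$, where $(f,g)$ is reduced and $|f|<|g|$. If
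$\phi\in k[f,g]$ cancels, then
\[
|\phi|\geq L(f,g)-|f|-|g|+\mu(|f|,|g|).
\]
\end{theorem}

Following \cite{Ku}, let $\Delta_{\w}(d,e)$ be the least value of
$\omega(f_1,f_2)$ over all $F\in\T$ with $|f_1|=d$ and $|f_2|=e$. Put
$\mu^*(d,e)=\max\{\mu(d,e),\Delta_{\w}(d,e)\}$.

\begin{theorem}\label{thm:main}
Let $(d_1,d_2,d_3)\in\mdeg_{\w}\T$ satisfy {\rm (c)}, $d_1<d_2<d_3$ and
$d_1+d_2+d_3>|\w|$. Then one of the following holds.

\nd{\rm (I)} $d_1$ and $d_2$ are commensurable, $d_3\notin\Z d_1+\Z d_2$, and
\[
d_3\geq\lcm(d_1,d_2)-d_1-d_2+\mu^*(d_1,d_2).
\]
\nd{\rm (II)} $2d_3=sd_1$ for an odd number $s\geq3$, and
$d_2\geq d_3-d_1+\mu^*(d_1,d_3)$.
\end{theorem}

Theorem~\ref{thm:total} follows by taking $\w=(1,1,1)$.
Theorem~\ref{thm:main} also contains the main theorem \cite[Theorem 2.5]{Ku}.
Indeed, \cite[Lemma 5.1]{Ku} shows that the hypotheses of that theorem exclude
(I) and (II) even with $\Delta_{\w}$ in place of $\mu^*$.

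\section{Generalized Shestakov--Umirbaev theory}\label{sect:SU}

We use the following form of the theory.

\begin{theorem}[Kuroda {\cite[Theorem 2.1 and (P6)]{tame3}}]\label{thm:SU}
Let $T\in\T$ satisfy $|T|>|\w|$. Then either some entry of $T$ has the same
leading form as a polynomial in the other two, or we can order the entries as
$f_1,f_2,f_3$ and find $G=(g_1,g_2,g_3)\in\T$ with $|G|<|T|$ such that
\begin{gather*}
g_1=f_1+\alpha f_3^2+\beta f_3,\qquad g_2=f_2+\beta'f_3,\qquad
g_3-f_3\in k[g_1,g_2],\\
|f_1|\leq|g_1|=s\delta,\quad |f_2|=|g_2|=2\delta,\quad
|g_3|<|f_3|\leq|g_1|,\quad \bar f_3\notin k[\bar g_1,\bar g_2].
\end{gather*}
Here $\alpha,\beta,\beta'\in k$, $\delta\in\Gamma$, and $s\geq3$ is odd.
\end{theorem}

Suppose that Theorem~\ref{thm:est} holds for $(a,b,c)$, where $(a,b)$ is
reduced and $|a|<|b|$. Then every cancelling $\phi\in k[a,b]$ satisfies
\begin{equation}\label{eq:big}
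|\phi|>|b|-|a|/2\quad\text{and}\quad|\phi|>|a|.
\end{equation}
Indeed, if $L(a,b)=2|b|$, then $|b|\geq3|a|/2$ and the theorem gives
\eqref{eq:big}. Otherwise $L(a,b)\geq3|b|$, and \eqref{eq:SU} already gives
$|\phi|>|b|$.

\begin{lemma}\label{lem:typeI}
In the second case of Theorem~{\rm\ref{thm:SU}}, assume that
Theorem~{\rm\ref{thm:est}} holds for $(g_2,g_1,g_3)$. Then $\alpha=\beta'=0$
and $|f_2|<|f_3|\leq|f_1|=|g_1|$.
\end{lemma}
\begin{proof}
The element $f_3-g_3$ of $k[g_1,g_2]$ has leading form $\bar f_3$, so it
cancels. By \eqref{eq:big}, $|f_3|>(s-1)\delta$. Hence $|f_3|>2\delta$ and
$|f_3^2|>s\delta$, which force $\beta'=0$ and $\alpha=0$. If $|f_1|<|g_1|$,
then $\bar g_1$ is proportional to $\bar f_3$, which is excluded.
\end{proof}

We now deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:est}. Apply
Theorem~\ref{thm:SU} to a tame automorphism with the given multidegree. By
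Lemma~\ref{lem:typeI}, in either case some $d_i$ is the degree of a polynomial
in two entries of a tame automorphism whose degrees are the other two $d_j$.
By (c), these entries form a reduced pair and the polynomial cancels. By
\eqref{eq:big}, $i\neq1$. If $i=3$, then \eqref{eq:SU},
Theorem~\ref{thm:est} and Sylvester's theorem give (I). If $i=2$, then
$d_2<d_3$ and \eqref{eq:SU} force $\lcm(d_1,d_3)=2d_3$, and the same two
inequalities give (II).

\section{Triples which cannot be reduced}\label{sect:stuck}

In this section and the next, we suppose that Theorem~\ref{thm:est} is false.
We may assume that $k$ is algebraically closed. We may also assume that the
$w_i$ are real and linearly independent over $\Q$. To see this, note that a
finite system of strict homogeneous linear inequalities with integer
coefficients which is solvable in $\Gamma$ has a nonempty open set of real
solutions. Choose independent real weights which preserve the strict
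inequalities expressing the cancellation of $\phi$, the failure of the
estimate, and the dominance of the leading forms of $f$, $g$ and $\phi$. The
ratio $|f|:|g|$ is unchanged, since a power of $\bar f$ is proportional to a
power of $\bar g$.

Now all leading forms are monomials, and polynomials of equal degree have
proportional leading forms. Fix a counterexample $F=(f,g,z)$ with $|F|$ least.
From here on, a {\it triple} is an element $T$ of $\T$ with $|T|\leq|F|$. It
is {\it terminal} if $|T|=|\w|$. An entry of a triple is {\it minimal} if its
degree cannot be lowered by subtracting a polynomial in the other two entries.
The degree of a minimal entry is not in the semigroup generated by the other
two degrees.

\begin{lemma}\label{lem:SK}
A triple which is not terminal satisfies one of the following.

\nd{\rm (S)} The degree of one entry lies in the semigroup generated by the
other two degrees.

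\nd{\rm (K)} The entries can be named $e_1,e_2,e_3$ so that $e_1$ has the
least degree, $(e_1,e_2)$ is reduced, and $\bar e_3$ is the leading form of a
cancelling element of $k[e_1,e_2']$. Here $e_2'=e_2+\beta e_3$ with
$\beta\in k$, and $\beta=0$ unless $|e_3|<|e_2|$. Moreover,
$|e_3|>|e_2|-|e_1|/2$, $|e_3|\notin\Z|e_1|+\Z|e_2|$, and
\begin{equation}\label{eq:K}
|e_3|\geq L(e_1,e_2)-|e_1|-|e_2|+\omega(e_1,e_2')>\omega(e_1,e_2').
\end{equation}
\end{lemma}
\begin{proof}
Suppose that (S) fails. Then the degrees are distinct and all pairs of entries
are reduced. Apply Theorem~\ref{thm:SU}. In either case the reduction has
degree less than $|F|$, so Theorem~\ref{thm:est} holds for it. Now (K) follows
from Lemma~\ref{lem:typeI}, \eqref{eq:SU}, \eqref{eq:big} and Sylvester's
theorem.
\end{proof}

\begin{lemma}\label{lem:N}
There is no triple $(a,b,c)$ such that $\omega(a,c)>|a|+w_+$ and, for some
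$M\geq\max\{2|a|,|b|,|c|\}$, we have $\omega(a,v)>M$ for all nonzero
$v\in kb+kc$.
\end{lemma}
\begin{proof}
Choose $b^*,c^*$ which span $kb+kc+k[a]$ modulo $k[a]$, with $|b^*|+|c^*|$
least. Their degrees are distinct, at most $M$, and not multiples of $|a|$.
Every nonzero $v\in kb^*+kc^*$ has $\omega(a,v)>M$, and hence
$|v|>M-|a|\geq M/2\geq|a|$. So (S) fails for $(a,b^*,c^*)$. In (K) we would
have $e_1=a$, contrary to \eqref{eq:K}. The triple is therefore terminal. Then
$|b^*|,|c^*|\leq w_+$, and $\omega(a,c)\leq|a|+w_+$.
\end{proof}

\begin{lemma}\label{lem:R}
There is no triple $(a,b,c)$ in which $(a,b)$ is reduced,
$|b|>\max\{|a|,w_+\}$, $c$ is minimal, and the following hold for all
$\beta\in k$.

\nd{\rm (R1)} $\omega(a,c)>|b|$.

\nd{\rm (R2)} If $|c|<|a|$, then $\omega(c,b+\beta a)>\max\{|b|,|c|+w_+\}$.

\nd{\rm (R3)} If $|c|>|b|$, or if $L(a,b)=2|b|$ and $|c|>|b|-|a|/2$, then
\[
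\omega(a,c+\beta b)>|a|-\bigl||b|-|c|\bigr|.
\]
\end{lemma}
\begin{proof}
By (R1), $|a|+|c|>|b|$. If $2|c|\leq|b|$, then $|c|<|a|$, and
Lemma~\ref{lem:N} for $(c,a,b)$ with $M=|b|$ gives a contradiction. So
$2|c|>|b|$, and (S) fails. The triple is not terminal, as $|b|>w_+$. Hence (K)
holds.

If $e_1=c$, then (R1) or (R2) contradicts \eqref{eq:K}. So $e_1=a$. If
$\beta=0$ in (K), then $e_3=b$ because $c$ is minimal, and (R1) contradicts
\eqref{eq:K}. If $\beta\neq0$, then $|e_3|<|e_2|$. In this case \eqref{eq:K}
gives $L(a,e_2)=2|e_2|$ and $\omega(a,e_2')\leq|a|-(|e_2|-|e_3|)$. Since
$|e_3|>|e_2|-|a|/2$, this contradicts (R3).
\end{proof}

To verify (R1)--(R3), we use series expansions. We work in the field of formal
sums of monomials in $x_1,x_2,x_3$ with rational exponents, having finitely
many terms above any given degree. Degrees and differentials extend to this
field, and $|du|\leq|u|$.

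Let $y,z\in\kx$ be algebraically independent, of distinct degrees. We use the
notation
\[
\eta=|y|,\quad\zeta=|z|,\quad\omega=\omega(y,z),\quad
\sigma=\eta+\zeta-\omega\geq0.
\]
A {\it series in $(y,z)$} is a nonzero sum $U=\sum c_{lj}y^lz^j$ with finitely
many terms above any given degree, where the $l$ are nonnegative integers and
the $j$ are rational with a common denominator. Let $[U]$ be the largest
degree of a term. The terms of degree $[U]$ form the {\it top part}. Substitute
$\bar z$ for $z$ in the top part, and let $m(U)$ be the multiplicity of
$\bar y$ as a root of the resulting polynomial in $y$. Thus $|U|=[U]$ if and
only if $m(U)=0$. Put
\[
U^*=[U]-\max\{m(U)-1,0\}\,\sigma.
\]
Part (i) of the next lemma is the argument of Kuroda's generalized inequality
\cite{ineq}.

\begin{lemma}\label{lem:M}
Put $m=m(U)$.

\nd{\rm (i)} We have $|U|\geq[U]-m\sigma$.

\nd{\rm (ii)} If $m\geq1$ and all exponents are integers, then some top term
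has $l\eta\geq mL(y,z)$.

\nd{\rm (iii)} Assume that $m\geq1$, or that the top part is a single term
with $lj\neq0$. If $x=U+\ep$ with $|\ep|<U^*-\sigma$, then
\[
\omega(x,v)\geq U^*+|v|-\sigma\qquad(0\neq v\in ky+kz),
\]
with equality when $m=0$.
\end{lemma}
\begin{proof}
From $dU\wedge dz=U_y\,dy\wedge dz$ we get $|U|\geq|U_y|+\eta-\sigma$.
Applying this $m$ times gives (i), since $|\partial_y^mU|=[U]-m\eta$. For
(ii), put $L=L(y,z)$, and note that the top part is a monomial times a
polynomial in $y^{L/\eta}z^{-L/\zeta}$.

In (iii), we have $[U_y]=[U]-\eta$ and $[U_z]=[U]-\zeta$. Both derivatives
have multiplicity $\max\{m-1,0\}$; for $U_z$, use Euler's identity for the top
part. If $v=\alpha y+\beta z$, then
$dU\wedge dv=(\beta U_y-\alpha U_z)\,dy\wedge dz$. Since $\eta\neq\zeta$, the
top part of the coefficient comes from just one of the two derivatives. Now
apply (i), and note that $|d\ep\wedge dv|\leq|\ep|+|v|$.
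\end{proof}

\begin{proposition}\label{prop:X}
Let $(x,y,z)$ be a triple with $(y,z)$ reduced and $x$ minimal, and put
$\xi=|x|$. Suppose that $x=C+\ep$, where $C$ is a series in $(y,z)$ with
integer exponents. Assume that there are an integer $r\geq2$ and
$h\in\N\zeta$ such that the following hold.

\nd{\rm (H1)} $C$ has a term in $y^rz^{-h/\zeta}$, and all its terms with
$l>r$ and $j<0$ have smaller degree than this one.

\nd{\rm (H2)} $(r-2)\eta+\omega>h+w_+$ and $2\omega>h+\zeta+2w_+$.

\nd{\rm (H3)} $|\ep|<\min\{w_-,\,\eta-\zeta+w_+\}$.

\nd Then $\eta<\zeta$. Moreover, every top term of $C$ has $j\zeta\geq-h$,
Lemma~{\rm\ref{lem:M} (iii)} applies to $x=C+\ep$, and one of the following
holds.

\nd{\rm (a)} The top part is a single term with $l>0>j$, and $C^*=\xi$.

\nd{\rm (b)} $m(C)=1$ and $C^*=[C]>\xi$.

\nd{\rm (c)} $C^*>\max\{\eta,\zeta\}$.
\end{proposition}
\begin{proof}
Write $m=m(C)$, and $L=L(y,z)$ when this is defined. By (H3), $|C|=\xi$. By
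(H1), $[C]\geq r\eta-h$, and a top term with $j<0$ has $l\leq r$. So every top
term has $j\zeta\geq-h$.

Suppose that $m=0$. Then $[C]=\xi\notin\sg{\eta,\zeta}$, so all top terms have
$l>0>j$. If there were two of them, one would have $l\eta\geq L+\eta$. Since
$h<2\omega-\zeta\leq2\eta+\zeta$, this would give
$\xi\geq L+\eta-h>L-\eta-\zeta$, contrary to Sylvester's theorem. So (a)
holds. If $m=1$, then (b) holds. If $m\geq2$, then $[C]\geq mL-h$ by
Lemma~\ref{lem:M} (ii), and (H2) gives
\[
C^*\geq2L-\sigma-h>2L-2\eta-\zeta+\sigma+2w_+.
\]
This implies (c). In all cases,
\begin{equation}\label{eq:Cstar}
C^*-\sigma>\eta-\zeta+w_+>|\ep|.
\end{equation}
For $m\geq2$ this follows from the preceding display, and for $m\leq1$ from
$C^*\geq r\eta-h$ and (H2). Hence Lemma~\ref{lem:M} (iii) applies.

Suppose now that $\eta>\zeta$. We check the hypotheses of Lemma~\ref{lem:R}
for $(z,y,x)$. As $h\geq\zeta$, (H2) gives $\eta-\sigma=\omega-\zeta>w_+$. If
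$\xi<\zeta$, then $C^*\geq\xi$, and (R2) follows from
$\omega(x,y+\beta z)\geq C^*+\eta-\sigma$ and \eqref{eq:Cstar}.

For (R1) and (R3), put $U=C_y+\beta$. Then
$[U]\geq(r-1)\eta-h>\eta-\omega+w_+$, and again every top term has
$j\zeta\geq-h$. If $m(U)\geq1$, then Lemma~\ref{lem:M} (i), (ii) and (H2) give
\[
|U|\geq L-\sigma-h\geq\eta-\zeta+\omega-h>\eta-\omega+w_+.
\]
So $|U|+\omega>\eta+w_+$ in all cases. We have
$d(x+\beta y)\wedge dz=U\,dy\wedge dz+d\ep\wedge dz$, and the last term has
degree less than $\eta+w_+$. Hence $\omega(z,x+\beta y)>\eta$. This gives (R1)
and (R3), contradicting Lemma~\ref{lem:R}.
\end{proof}

\section{Proof of Theorem~\ref{thm:est}}\label{sect:proof}

Rescale the weights so that $|f|=2$. Put $\gamma=|g|$,
$\kappa=\min\{1,\gamma-2\}$ and $p=2/\gcd(2,\gamma)\geq2$. By assumption,
there is a cancelling $\phi\in k[f,g]$ with
\[
|\phi|<L(f,g)-2-\gamma+\kappa+2w_-.
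\]
Regard $\phi$ as a series in $(g,f)$. By Lemma~\ref{lem:M},
$[\phi]\geq m(\phi)L(f,g)$ and
$|\phi|\geq m(\phi)(L(f,g)-2-\gamma+\omega(f,g))$. Since
$L(f,g)-2-\gamma\geq1$ and $\omega(f,g)\geq2w_-$, we must have $m(\phi)=1$.

By Hensel's lemma, $\phi(f,Y)$ therefore has a root $G(f)\in k((f^{-1/p}))$
with leading form $\bar g$. (Expansions of this kind appear in
\cite{MY,HK}.) Put $\ep=g-G(f)$. The cofactor of $Y-G(f)$ has degree
$[\phi]-\gamma$ at $Y=g$, so $|\ep|=|\phi|-[\phi]+\gamma<\kappa-2+2w_-$. Since
$df\wedge dg=df\wedge d\ep$, we obtain
\begin{equation}\label{eq:eps}
|\ep|<2w_--1,\qquad\omega(f,g)<\kappa+2w_-.
\end{equation}

Let $D$ be the derivation of $\kx$ with $Df=Dg=0$ and $Dz=1$, and put
$\theta=\max_i(|Dx_i|-w_i)$. Contraction with $D$ raises the degree of a form
by at most $\theta$, and it sends $dx_1\wedge dx_2\wedge dx_3$ to a nonzero
constant multiple of $df\wedge dg$. Hence $\theta=\omega(f,g)-|\w|$, and
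\begin{equation}\label{eq:D}
\theta<\kappa-w_+,\qquad|Du|\leq|u|+\theta,\qquad
\omega(u,v)\geq|Du\,dv-Dv\,du|-\theta.
\end{equation}

\medskip
\nd{\bf Step 1. The degree of $z$ divides $2$.}

Call a triple $(f,t,u)$ a {\it stage} if $(f,t)$ is reduced, $u$ is minimal,
and either the triple is $F$, or $Dt\neq0$ and $\nu=|Du|-|Dt|$ satisfies
\begin{equation}\label{eq:stage}
\begin{gathered}
\nu\geq\min\{2,|t|\},\qquad|Du|+|t|>2+\theta,\\
\nu+|t|>3\quad\text{or}\quad\nu+|t|\notin\{2,|u|\}.
\end{gathered}
\end{equation}
Since $|F|$ is least, $z$ is minimal and $F$ is a stage. The inequalities
$|Du|>|Dt|$ and $|Du|+|t|>2+\theta$ hold for $F$ as well. The following two
claims prove Step 1 by infinite descent.

\smallskip
\nd{\it Claim A. At a stage other than $F$, $|u|$ does not divide $2$.}

Suppose that it does. Then $|u|\leq1$, since $u$ is minimal. So
$\nu\leq|Du|\leq|u|+\theta<2$. By \eqref{eq:stage}, we get $|t|<2$ and
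$|t|>2-|u|\geq|u|$. Every nonzero $v\in kt+kf$ has $|v|\geq|t|$ and
$|Dv|<|Du|$. Hence $\omega(u,v)\geq|Du|+|t|-\theta>2$ by \eqref{eq:D}. Also
$\omega(u,f)\geq2-\theta>|u|+w_+$. This contradicts Lemma~\ref{lem:N} with
$M=2$.

\smallskip
\nd{\it Claim B. If $|u|$ does not divide $2$ at some stage, then there is a
stage of smaller degree.}

The pair $(f,u)$ is reduced. The stage is not terminal, because $\bar f$ is a
$p$-th power. Since $|t|+|u|\geq|t|+|Du|-\theta>2$, we have
$2\notin\sg{|t|,|u|}$. So (S) can only hold in the form $|t|\in\sg{2,|u|}$.

Suppose that (K) holds with $e_3=f$, or with $e_2=f$ and $\beta\neq0$. Then
$|e_1|<|e_3|\leq2$ and $|e_2|<3$. One of $t,u$ is $e_1$, and $De_2'$ is a
nonzero constant times the derivative of the other. Compare the two terms of
$De_1\,de_2'-De_2'\,de_1$. If $e_1=u$, their degrees are
$|Du|+|e_2|>|Dt|+|u|$, and $|e_2|\geq|t|$. If $e_1=t$, the stage is not $F$,
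and their degrees $|Dt|+|e_2|$ and $|Du|+|t|$ are distinct by
\eqref{eq:stage}. In both cases
$\omega(e_1,e_2')\geq|Du|+|t|-\theta>2$, contrary to \eqref{eq:K}.

In all remaining cases there is a triple $(f,t_1,u_0)$ with
$\{|t_1|,|u_0|\}=\{|t|,|u|\}$ in which $u_0$ is not minimal. Here $(t_1,u_0)$
is either $(u+\beta t,t)$, or $(t+\beta u,u)$ with $\beta\neq0$. Thus
$|Dt_1|=|Du|\geq|Du_0|$. Choose $N\in k[f,t_1]$ so that $u_1=u_0-N$ is minimal,
and put $N'=\partial N/\partial t_1$. As $|N|=|u_0|$ is neither $|t_1|$ nor a
multiple of $2$, the polynomial $N'$ is not constant. From
$Du_1=Du_0-N'Dt_1$, we get $|Du_1|-|Dt_1|=|N'|$.

If $N'$ does not cancel, then $|N'|$ is a positive element of $\sg{2,|t_1|}$,
so $|N'|+|t_1|\neq2$. Moreover $|N'|+|t_1|\geq|u_0|>|u_1|$, since otherwise
$N$ would have the degree of a polynomial in $f$. In particular
$|N'|+|t_1|\geq|t|$.

If $N'$ cancels, then $|N'|>\min\{2,|t_1|\}$ by \eqref{eq:big}. Also
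\eqref{eq:SU} and $\omega(f,t_1)\geq2-\theta$ give
$|N'|+|t_1|\geq L(f,t_1)-\theta>3$.

In both cases $(f,t_1,u_1)$ satisfies \eqref{eq:stage}. This proves Claim B.

\medskip
\nd{\bf Step 2. The expansion of a third coordinate.}

By Step 1 and the minimality of $z$, we have $\zeta=|z|=2/n$ for an integer
$n\geq2$. Write $f=P(z)+y$ with $\eta=|y|$ least. Then $\eta<2$ and
$\eta\notin\N\zeta$. We use the notation $\omega$, $\sigma$ of
Section~\ref{sect:stuck}, and put $\rho=\omega-\zeta=\eta-\sigma$. Since
$\omega=\omega(f,z)$, \eqref{eq:D} gives
\begin{equation}\label{eq:rho}
\omega\geq2-\theta>2-\kappa+w_+,\qquad\eta\geq\rho>1-\zeta+w_+.
\end{equation}
In particular, $\eta<\zeta$ implies $n\leq3$.

If $(y,z)$ is not reduced, then $\eta$ divides $\zeta$, and \eqref{eq:rho}
forces $n=2$. In this case let $z'=z-P_1(y)$ have least degree. Then
$1-\eta<\omega-\eta\leq|z'|<1$, so $(y,z')$ is reduced and $\eta<|z'|$.

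Let $(a,b)$ be the reduced pair $(z,y)$, $(y,z)$ or $(y,z')$, whichever
applies, with $|a|<|b|$. It generates $k[f,z]$, and $w_+<|b|<2$. Choose
$Q\in k[y,z]$ so that $x=g-Q$ is minimal in $(x,y,z)$, and put $\xi=|x|$. Then
\[
x=C+\ep,\qquad C=G(P(z)+y)-Q,
\]
where $C$ is a series in $(y,z)$. Since $w_-\leq\zeta\leq1$ and
$w_-\leq\eta$, condition (H3) follows from \eqref{eq:eps}.

\medskip
\nd{\bf Step 3. We have $\gamma\in\N\zeta$.}

Suppose not. We show that $\xi>|a|$ and that $\omega(a,x+\beta b)>|b|$ for all
$\beta\in k$. This contradicts Lemma~\ref{lem:R}.

If $\xi=\gamma$, we may take $x=g$. Since $da\wedge db=\pm df\wedge dz$,
contracting $da\wedge d(g+\beta b)$ with $D$ gives $Da\,dg\pm\beta\,df$. As
$Da\neq0$, we get $\omega(a,g+\beta b)\geq\gamma-\theta>2>|b|$.

Let $\xi<\gamma$, and put $U=C+\beta b$, $m=m(U)$. The top part of
$G(P(z)+y)$ is a multiple of $z^{\gamma/\zeta}$, and this term also occurs in
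$U$. So $[U]\geq\gamma>|U|$, and $m\geq1$. A polynomial with a nonzero root of
multiplicity $m$ has at least $m+1$ terms. All top terms of $U$, except
possibly the one in $z^{\gamma/\zeta}$, are monomials of $k[y,z]$. Put
$L=L(y,z)\geq2\eta$. The exponents of $y$ in these monomials are congruent
modulo $L/\eta$, and they are nonzero if $[U]=\gamma$. Hence
$[U]\geq(m-1)L+\eta$, and so
\[
U^*\geq\min\{\gamma,\,L+\rho\}.
\]
Now $\gamma>2+\theta$ and $\sigma\leq\eta+\zeta-2+\theta$ give
$\gamma-\sigma>4-\eta-\zeta$, while $L+\rho-\sigma>\eta$. Thus
$U^*-\sigma>|a|>|\ep|$. Taking $\beta=0$, we get $\xi>|a|$ from
Lemma~\ref{lem:M} (i). By Lemma~\ref{lem:M} (iii),
$\omega(a,x+\beta b)\geq U^*+|a|-\sigma$. If $a=z$, this exceeds
$\min\{4-\eta,\eta\}=\eta$. If $a=y$, it equals $U^*+\rho>\zeta\geq|b|$.
This proves Step 3.

\smallskip
It follows that $p$ divides $n$, so $C$ has integer exponents. As $\gamma/2$
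is not an integer, the coefficient of $y^l$ in $G(P(z)+y)$ has degree exactly
$\gamma-2l$. Put
\[
r=\lceil\gamma/2\rceil\geq2,\qquad h=2r-\gamma.
\]
Then $\zeta\leq h\leq2-\zeta$, and (H1) holds because $\eta<2$. By
\eqref{eq:rho}, $2\omega>2+2w_+\geq h+\zeta+2w_+$. If $r=2$, then
$\omega>4-\gamma+w_+=h+w_+$. If $r\geq3$, then
$\eta+\omega\geq2\omega-\zeta>h+w_+$. So (H2) holds.

\medskip
\nd{\bf Step 4. If $n=2$, then $(r+1)\eta>2$.}

Here $\zeta=h=1$, $p=2$ and $\gamma=2r-1$. After an affine change of $z$ and a
translation of $y$, we may assume that $f=z^2+y$. Let $C_0$ be the sum of the
terms of $C$ with $j<0$. Then $C-C_0$ is a polynomial, and
$x_0=C_0+\ep$ lies in $x+k[y,z]$. Separating the integral and half-integral
powers of $f$ in $G(f)$, we find
\[
C_0=V(y)z^{-1}+\bigl(\text{terms of degree at most }
\max\{(r+1)\eta-3,-2\}\bigr),
\]
where $V$ is a polynomial of degree $r$. In particular, the top part of $C_0$
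is a multiple of $y^rz^{-1}$.

Put $\psi=zx_0-V(y)$. As $(x_0,y,z)$ is a coordinate system and $r\geq2$, the
nonconstant polynomial $\psi$ has a critical point. So it has total degree at
least two, and $|\psi|\geq2w_->|z\ep|$ by \eqref{eq:eps}. Therefore
\begin{equation}\label{eq:psi}
0<|\psi|\leq(r+1)\eta-2.
\end{equation}

\medskip
\nd{\bf Step 5. The pair $(y,z)$ is reduced, and $\eta<\zeta$.}

Suppose that $(y,z)$ is not reduced. Then $n=2$ and $1/\eta$ is an integer, so
$r\eta\geq2$ by \eqref{eq:psi}. Substituting $z=P_1(y)+z'$ turns $C$ into a
series in $(z',y)$ with integer exponents. The coefficient of $(z')^l$ in
$C_0$ has degree exactly $r\eta-1-l$. Hence (H1) holds for the triple
$(x,z',y)$, with $r'=\lfloor r\eta\rfloor\geq2$ and $h'=r'+1-r\eta\leq1$ in
place of $r$ and $h$. Condition (H2) holds since
$\omega(z',y)=\omega>1+w_+$, and (H3) holds since $|\ep|<w_-$ and
$|z'|>\eta$. Proposition~\ref{prop:X} now gives $|z'|<\eta$, a contradiction.

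So $(y,z)$ is reduced, and Proposition~\ref{prop:X} applies to $(x,y,z)$. It
follows that $\eta<\zeta$, $n\in\{2,3\}$ and $h\leq2\zeta$.

\medskip
\nd{\bf Step 6. We have $C^*+\rho\leq\zeta$, and case (a) of
Proposition~\ref{prop:X} holds.}

Suppose that $C^*+\rho>\zeta$. We check the hypotheses of Lemma~\ref{lem:R}
for $(y,z,x)$. Lemma~\ref{lem:M} (iii) gives (R1), and also
$\omega(x,z+\beta y)\geq C^*+\zeta-\sigma$. Here $C^*>\zeta-\rho>\sigma$ and
$\zeta-\sigma>w_+$, while $C^*\geq\xi$ if $\xi<\eta$. This gives (R2).

If $[C]>\zeta$, then $C+\beta z$ and $C$ have the same top part. So
$\omega(y,x+\beta z)>\zeta$, and (R3) holds. If $[C]\leq\zeta$, then
$\xi<\zeta$, and (R3) only concerns the case where $L(y,z)=2\zeta$ and
$\xi>\zeta-\eta/2$. In that case $\eta\leq2/3$, and all terms have degrees in
$\Z\eta/2$. So $[C]=\zeta$. As $h\leq2\zeta$, the top part is a combination of
$z$ and $y^{2\zeta/\eta}z^{-1}$. Consequently
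\[
z(C_z+\beta)+C=\alpha z+(\text{terms of degree at most }\zeta-\eta/2)
\]
for some $\alpha\in k$. Whether or not $\alpha=0$, this gives
$|C_z+\beta|\geq\xi-\zeta$. Hence $(C_z+\beta)\,dy\wedge dz$ has degree greater
than $1+w_+-\eta/2\geq\eta+w_+>|d\ep\wedge dy|$. So
$\omega(y,x+\beta z)>\eta$, and (R3) holds. This contradicts
Lemma~\ref{lem:R}.

Thus $C^*+\rho\leq\zeta$, which excludes case (c). In case (b), some top term
has $l\eta\geq L(y,z)\geq2\zeta$ and $j\zeta\geq-h$. If $n=2$, then
$C^*\geq\zeta$. If $n=3$, then either $l\eta=L(y,z)$ and $C^*$ is a positive
multiple of $\zeta$, or $C^*\geq\eta\geq\rho>1/3$. Each possibility
contradicts $C^*+\rho\leq\zeta$. This proves Step 6.

\smallskip
We now know that the top part of $C$ is a multiple of $y^lz^{-c}$, where
$1\leq c\leq h/\zeta$ and $l>c$, and that
\begin{equation}\label{eq:last}
\xi=l\eta-c\zeta\leq\zeta-\rho,\qquad
\omega(x,v)=\xi+|v|-\sigma\quad(0\neq v\in ky+kz).
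\end{equation}

\medskip
\nd{\bf Step 7. The case $n=2$ is impossible.}

Here $C$ and $C_0$ have the same top part. So $\xi=r\eta-1$, and we may take
$x=x_0$. By \eqref{eq:psi}, $\xi+\eta>1$. The triple $(x,y,z)$ is not
terminal, since $\eta>w_+$. Suppose that (K) holds. As
$\xi\in\Z\eta+\Z\zeta$ and $\zeta\in\Z\xi+\Z\eta$, we must have $e_3=y$,
$e_1=x$ and $e_2=z$. Then \eqref{eq:K} and \eqref{eq:last} give
$\eta\geq2-\sigma>1$, which is false.

So (S) holds, and $\xi$ is a proper divisor of $\eta$ or of $1$. Then
$\xi\leq1/2<\eta$, which forces $r=2$. By \eqref{eq:psi}, $\eta>2/3$, and so
$\xi=2\eta-1>\eta/2>1/3$. Therefore $\xi=1/2$ and $\eta=3/4$.

Now $z=V(y)x^{-1}+\psi/x$, and $|\psi/x|\leq-1/4$ by \eqref{eq:psi}. Let
$z^*\in z+k[x,y]$ have least degree. Since $\omega(y,x)=\xi+\rho>1/2+w_+$,
Proposition~\ref{prop:X} applies to $(z^*,y,x)$ with $r=2$ and $h=1/2$. It
gives $\eta<\xi$, a contradiction.

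\medskip
\nd{\bf Step 8. The case $n=3$ is impossible.}

Here $\zeta=2/3$, $\rho>1/3+w_+$ and $\xi<1/3<\eta<2/3$. Since $c\leq2$ and
$l>c$, we have $\xi\geq3\eta-4/3$.

Put $R=-C_y/C_z$. It expands in integer powers of $y$ and $z$, with the single
top term $(l/c)z/y$. We have $dz-R\,dy=(dx-d\ep)/C_z$, so
\begin{equation}\label{eq:err}
|dx\wedge(dz-R\,dy)|\leq|\ep|+\zeta<2w_-.
\end{equation}
Next, $dR\wedge dx=(R_yC_z-R_zC_y)\,dy\wedge dz+dR\wedge d\ep$. The expression
in parentheses has the same top term as $(c-l)RC/(yz)$, and
$|\ep|<\xi-\sigma$ by \eqref{eq:Cstar}. Hence
$|dR\wedge dx|=\zeta-\eta+\xi-\sigma$.

Let $N\in k[x,y]$. The form $dN_y\wedge dx=N_{yy}\,dy\wedge dx$ is zero or has
degree at least $\xi+\eta-\sigma$, which exceeds $|dR\wedge dx|$. So
$|d(R-N_y)\wedge dx|\geq|dR\wedge dx|$, and therefore
$|R-N_y|\geq\zeta-\eta-\sigma$. It follows that $(R-N_y)\,dx\wedge dy$ has
degree at least
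\[
\xi+\zeta-2\sigma>\xi+4/3-2\eta+2w_+\geq\eta+2w_+.
\]
Since $dx\wedge d(z-N)=(R-N_y)\,dx\wedge dy+dx\wedge(dz-R\,dy)$, we conclude
from \eqref{eq:err} that
\begin{equation}\label{eq:z}
\omega(x,z-N)>\xi+4/3-2\eta\geq\eta\qquad(N\in k[x,y]).
\end{equation}

Choose $y'\in y+k[x]$ and $z^*\in z+k[x,y]$ of least degrees. Then
$|y'|\geq\omega(x,y)-\xi=\rho>\max\{\xi,w_+\}$, and $(x,y')$ is reduced. By
\eqref{eq:z}, the triple $(x,y',z^*)$ satisfies (R1) and (R3). By
Lemma~\ref{lem:R}, (R2) must fail, so $|z^*|<\xi$.

Now \eqref{eq:z} gives $\eta<2\xi$ and $\xi>4/3-2\eta$. Hence $\xi>4/15$ and
$\xi+\eta>\zeta$. As $2\xi<\zeta<3\xi$ and $2\eta>\zeta$, we have
$\zeta\notin\sg{\xi,\eta}$. The pair $(x,y)$ is reduced, so by \eqref{eq:SU}
every cancelling element of $k[x,y]$ has degree at least
$2\eta-\sigma=\eta+\rho>\zeta$. Thus no element of $k[x,y]$ has degree
$\zeta$, and $|z^*|=\zeta>\xi$. This contradiction completes the proof of
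Theorem~\ref{thm:est}.\qed

\section{Applications}\label{sect:appl}

In this section all degrees are total degrees. The first corollary includes
Kara\'s's conjecture, which is its case (1).

\begin{corollary}\label{cor:K}
Let $d_1\leq d_2\leq d_3$ be positive integers satisfying one of the
following:

\nd{\rm (1)} $d_1$ is prime;

\nd{\rm (2)} $d_1$ is odd and $\gcd(d_1,d_2)\mid d_3$;

\nd{\rm (3)} $d_1=4$ and $d_2$ is odd.

\nd Then $(d_1,d_2,d_3)\in\mdeg\T$ if and only if $d_1\mid d_2$ or
$d_3\in\sg{d_1,d_2}$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:K}, we may assume (c). In each case
$\gcd(d_1,d_2)\mid d_3$, so (i) of Theorem~\ref{thm:total} fails. Since
$d_2<d_3$, (ii) requires $d_1$ to be even and greater than $4$.
\end{proof}

In particular, $(7,8,12)$ is not a tame multidegree. Neither is
$(4,4l+1,4l+2)$ for any $l\geq1$; the case $l=1$ is due to Kara\'s (see
\cite{thesis}).

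\begin{corollary}
No tame automorphism of $\kx$ admits a reduction of type II or III in the
sense of {\rm\cite{SU}}.
\end{corollary}
\begin{proof}
As observed in \cite[Section 4]{typeI}, such a reduction produces an
automorphism $(g_1,g_2,g_3)$ with $\deg g_1=2l$ and $\deg g_2=3l$, and a
nonconstant $\phi\in k[g_1,g_2]$ such that $\deg\phi\leq2l$ and $\bar\phi$ is
not proportional to $\bar g_1$. This automorphism differs from the given one
by elementary automorphisms, so it is tame. The element $\phi$ cancels, and
Theorem~\ref{thm:est} gives $\deg\phi\geq2l+2$, a contradiction.
\end{proof}

Next we show that our bounds are attained. The construction is of the kind
used for reductions of type I in \cite[Example 1]{SU} and \cite{typeI}.

\begin{corollary}
Let $\delta\geq3$ be odd. Then equality in Theorem~{\rm\ref{thm:est}} occurs
with $\deg f=2\delta$ and $\deg g=3\delta$. For $2\delta<d<3\delta$, the
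triple $(2\delta,d,3\delta)$ belongs to $\mdeg\T$ if and only if
$d\neq2\delta+1$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:total} excludes $d=2\delta+1$. Write $\delta=2m-1$, let
$1\leq j\leq\delta-2$, and put
\begin{gather*}
x=x_1,\qquad y=x_2+x_1^m,\qquad z=x_3+2x_2x_1^{m-1}+x_1^{\delta}+x_1^j,\\
f=z^2+4y,\qquad g=z^3+6yz+6x.
\end{gather*}
Then $(f,g,z)$ is tame, $y^2-xz=x_2^2-x_1x_3-x_1^{j+1}$, and
\[
f^3-g^2=12z^2(y^2-xz)+64y^3-72xyz-36x^2
\]
has degree $2\delta+j+1$. The case $j=1$ gives equality in
Theorem~\ref{thm:est}. The tame automorphism $(f,z+f^3-g^2,g)$ has multidegree
$(2\delta,2\delta+j+1,3\delta)$.
\end{proof}

In view of \eqref{eq:SU}, Theorem~\ref{thm:est} would follow from the
inequality $\omega(f,g)\geq\mu(|f|,|g|)$. This stronger statement is false.

\begin{example}\label{ex}
Let $a\geq4$ be an integer, $m=5a$ and $\delta=10a-1$. For
$Y_1,Y_2\in k[x_1]$, put
\begin{gather*}
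x=x_1,\qquad y=x_2+x_1^m,\qquad Y=x_1^{9a-1}+Y_1x_2+Y_2x_2^2,\\
Z=mx_1^{m-1}y+Y,\qquad z=x_3+Z,\qquad f=z^2-2y,\qquad g=z^3-3yz+3x.
\end{gather*}
The triple $(f,g,z)$ is tame. The derivation $D$ of Section~\ref{sect:proof}
satisfies $Dx=y$, $Dy=z$ and $Dz=1$. Hence
\[
Dx_1=y,\qquad Dx_2=x_3+Y,\qquad Dx_3=1-E-x_3Z_{x_2},
\]
where $E=yZ_{x_1}+YZ_{x_2}$. Dividing by $x_1^{9a-1}$, choose $Y_1$ and then
$Y_2$ so that the coefficients of $x_2^0$ and $x_2^1$ in $E$ have degree less
than $9a-1$. This gives $\deg Y_1=6a-1$ and $\deg Y_2=3a-1$. The coefficients
of $x_2^2$ and $x_2^3$ in $E$ then have degrees at most $9a-2$ and $6a-2$. So
$\deg Dx_i\leq9a$ for all $i$. Thus $\deg f=2\delta$ and $\deg g=3\delta$,
whereas
\[
\deg df\wedge dg\leq9a+2<\delta.
\]
\end{example}

We close with what is not proved here. We do not know whether
$\min\{d/2,e-d\}$ can be replaced by $d/2$ in Theorem~\ref{thm:est} when
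$e<3d/2$, nor whether the theorem holds without tameness (cf.\
\cite[Question 4.1]{typeI}). Theorem~\ref{thm:total} gives necessary
conditions only, and Problem~\ref{prob} remains open for triples which satisfy
(i) or (ii).

\end{document}
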